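\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathbb I}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\hgl}{\widehat{\mathfrak{gl}}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\SG}{\overline{\mathfrak g}}
\newcommand{\SU}{\overline{\mathfrak u}}
\newcommand{\sL}{\overline{\mathfrak l}}
\newcommand{\sP}{\overline{\mathfrak p}}
\newcommand{\HH}{\mathrm H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

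\title[Cap diagrams and Kostant homology]{Cap diagrams and Kostant
homology for parabolic subalgebras of classical Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng and Kwon computed the Kostant homology of the Fock space
modules of $\hgl_{\infty|\infty}$ and its classical subalgebras for
one maximal parabolic subalgebra. We compute it for every standard
parabolic subalgebra contained in that one, including the Borel
subalgebra. The homology need not be completely reducible. We prove
that it is multiplicity free, and we determine its composition
factors, their degrees and all its submodules. The formula also holds
in finite rank, where it answers a question of Kapranov and Pimenov
for the ortho-symplectic superalgebras.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kostant's theorem \cite{Ko} gives the homology of the nilradical of
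any parabolic subalgebra of a reductive Lie algebra, with coefficients
in a finite-dimensional irreducible module. The answer is a
multiplicity free module over the Levi subalgebra. For Lie
superalgebras the classical proof usually fails, because the chains
are not completely reducible over the Levi subalgebra. Cheng and Kwon
\cite[Theorem 5.1]{CK} obtained a formula in a situation where
complete reducibility survives. Their superalgebras are
$\hgl_{\infty|\infty}$ and its subalgebras of types $\mf{b,c,d}$,
their modules are those occurring in Howe dualities on Fock spaces,
and their parabolic subalgebra is one particular maximal parabolic
subalgebra $\sP$.

In this paper we extend that theorem to all standard parabolic
subalgebras contained in $\sP$. The Levi subalgebra may now have any
number of factors $\gl(m|n)$, and then neither the chains nor the
homology are completely reducible in general. Nevertheless the
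homology admits a closed description.

We describe the answer for $\hgl_{\infty|\infty}$. Write
$\sP=\sL\oplus\SU_+$, where $\sL=\gl(V^+)\oplus\gl(V^-)\oplus\C K$.
In \cite{CK} the $\SU_-$-homology is a sum of modules
$S_{\la^+}(V^+)\otimes S_{\la^-}(V^-)$, one for each minimal coset
representative $w$ in the Weyl group of $\hgl_\infty$. A smaller
parabolic subalgebra cuts $V^\pm$ into blocks. To a partition $\la$
attach the set $A(\la)=\{\la_i-i\mid i\ge1\}$. A finite-dimensional
irreducible module of a block has a cap diagram, which carries some
symbols $>$ and $<$. We let the diagram act on $A(\la)$ by deleting
the positions marked $>$ and inserting those marked $<$, on the
condition that \emph{every cap has exactly one end in $A(\la)$}. Up to
a shift, the result is again the set attached to a partition. The
composition factors of the homology correspond to the choices of $w$
and of two sequences of such moves, starting at $\la^+$ and $\la^-$,
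with one move for each finite block. Theorem \ref{main} states this,
gives the degree of each factor, shows that no factor occurs twice,
and lists all submodules. It applies equally to the oscillator modules
of the finite-dimensional general linear and ortho-symplectic
superalgebras. For the tensor modules of $\gl(m|n)$ it covers every
parabolic subalgebra.

Formulas for a single parabolic subalgebra were found for tensor
modules in \cite{CZ} and for oscillator modules in \cite{CKW}; for
related resolutions see \cite{Co,KS}. Super duality \cite{CL,CLW1}
extends these formulas to many more coefficient modules, but it
requires the whole tail of the Dynkin diagram to stay in the Levi
subalgebra. For $\gl(m|n)$ and a purely even Levi subalgebra, the
multiplicities are governed by the recursively defined polynomials of
Brundan \cite{B,CLW2,BLW}. For a family of Levi subalgebras that are
not even, the cohomology with trivial coefficients was computed in
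degrees one and two in \cite{Ga}.

The closest earlier result is due to Kapranov and Pimenov \cite{KP}.
They determined the cohomology, and proved that it is multiplicity
free, for $\gl(m|n)$, trivial coefficients and a purely even Levi
subalgebra. Theorem \ref{main} relaxes all three restrictions. They
also asked whether their theorem holds for other simple Lie
superalgebras, in particular for the ortho-symplectic ones. Corollary
\ref{KP} shows that it holds for $\osp(m|2n)$. Apart from that
corollary, we do not treat parabolic subalgebras that are not
contained in $\sP$.

The proof has two steps. Complete reducibility still holds for the
\emph{last} block, and this suffices to split off the blocks one at a
time. Each block contributes the homology of a super version of the
Littlewood complexes of Sam, Snowden and Weyman \cite{SSW}. We then
bound this homology by two spectral sequences, one made of Kac modules
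and one of dual Kac modules. An irreducible module that appears in
both appears only once in each, so no differential has to be computed.
Changes of Borel subalgebra are also central in \cite{KP}, where they
are made through odd reflections and $\mf{sl}(1|1)$. Our main external
inputs are Kostant's theorem, the decomposition numbers of Kac modules
\cite{Se,B}, and, for the submodules, the diagram algebra of Brundan
and Stroppel \cite{BS1,BS4}.

Section \ref{sec:alg} introduces the superalgebras and recalls the
formula for $\sP$. Section \ref{sec:glmn} contains what we need about
$\gl(m|n)$. The homology of the Littlewood complexes is found in
Section \ref{sec:litt}, and the main theorem is proved in Section
\ref{sec:main}. Section \ref{sec:borel} treats Borel subalgebras and
the question of Kapranov and Pimenov. Section \ref{sec:index} is an
index of notation. The ground field is $\C$ throughout.

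\section{Lie superalgebras of classical types}\label{sec:alg}

\subsection{Notation and conventions}\label{conv}

Let $\mc P^+$ be the set of partitions, and let $\la'$ be the
conjugate of $\la$. Every superspace $V$ comes with a finite or
countable homogeneous basis, and $\gl(V)$ consists of the matrices
with finitely many non-zero entries. Exterior and symmetric powers are
taken in the super sense. We identify a module with its parity shift.

Let $S_\la(V)$ be the Schur module of $\la\in\mc P^+$. The non-zero
$S_\la(V)$ are irreducible and pairwise non-isomorphic, and the tensor
powers of $V$ are direct sums of them \cite{BR,S}, \cite[Section
3.2]{CK}. Direct sums of Schur modules are called \emph{polynomial}.
They are closed under tensor products and subquotients. We use the
same word for $\gl(V)\oplus\gl(V')$. If $V'\subseteq V$ is spanned by
basis vectors, then the weight spaces of $S_\la(V)$ with weights
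supported on $V'$ add up to $S_\la(V')$.

We write $C(\mf n;M)=\bigwedge^\bullet\mf n\otimes M$ for the chain
complex of a Lie superalgebra $\mf n$, and
$\HH(\mf n;M)=\bigoplus_k\HH_k(\mf n;M)$ for its homology. If $M$ is a
complex of modules, we mean the total complex. If $\mf a$ is a
subalgebra and $\mf i$ is a complementary ideal, the formula for the
boundary operator gives
\begin{equation}\label{semidirect}
C(\mf a\oplus\mf i;M)=C(\mf a;C(\mf i;M)).
\end{equation}

A module is \emph{multiplicity free} if it is a sum of submodules of
finite length and no composition factor occurs twice. In such a module
each composition factor $L$ occurs in a smallest submodule $\langle
L\rangle$, which is characterized by having $L$ as its only
irreducible quotient. Every submodule is the sum of the $\langle
L\rangle$ over its composition factors. All irreducible modules below
have only scalar endomorphisms. Hence an outer tensor product of
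multiplicity free modules is multiplicity free, and the
characterization just given shows that in it
\begin{equation}\label{outer}
\langle L\otimes L'\rangle=\langle L\rangle\otimes\langle L'\rangle.
\end{equation}

\subsection{The superalgebras of types $\mf{a,b,c,d}$}\label{types}

Let $\C^{\infty|\infty}$ have the basis $e_r$ ($r\in\frac12\Z$), where
$e_r$ is even exactly when $r\in\Z$. The superalgebra
$\hgl_{\infty|\infty}=\gl(\C^{\infty|\infty})\oplus\C K$, of type
$\mf a$, is the central extension with cocycle
$(x,y)\mapsto\mathrm{Str}([J,x]y)$, where $J$ is the projection onto
the span of the $e_r$ with $r\le0$. Its subalgebras $\widehat{\mc
B},\widehat{\mc C},\widehat{\mc D}$, of types $\mf{b,c,d}$, are defined
by bilinear forms that pair $e_r$ with $e_{-r}$; in types $\mf{c,d}$
the vector $e_0$ is omitted. We need only the following structure, for
which see \cite[Sections 3.1 and 4.3]{CK}.

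Put $\I^+=\{\frac12,1,\frac32,\dots\}$. Put
$\I^-=\{0,-\frac12,-1,\dots\}$ in type $\mf a$ and $\I^-=\emptyset$
otherwise, and let $\I=\I^+\cup\I^-$. Let $V^+$ be spanned by the
$e_r$ with $r\in\I^+$, and $V^-$ by the dual vectors $e_r^*$ with
$r\in\I^-$. Each of the four superalgebras has a decomposition
\begin{equation}\label{levi}
\SG=\SU_-\oplus\sL\oplus\SU_+,\qquad
\sL=\gl(V^+)\oplus\gl(V^-)\oplus\C K,
\end{equation}
where $\sP=\sL\oplus\SU_+$ is the maximal parabolic subalgebra that
omits the simple root called $\beta_0$ in \cite{CK}. In types
$\mf{a,b,c,d}$ the $\sL$-module $\SU_-$ is, respectively,
\begin{equation}\label{u}
V^+\otimes V^-,\qquad V^+\oplus{\textstyle\bigwedge^2}V^+,\qquad
S^2V^+,\qquad {\textstyle\bigwedge^2}V^+.
\end{equation}

For $\Gamma\subseteq\I$ let $\SG_\Gamma$ be the subalgebra spanned by
$K$, the diagonal matrix units of $\gl(V^\pm)$ indexed by $\Gamma$,
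and the root spaces whose roots are supported on $\Gamma$. Then
\eqref{levi} and \eqref{u} hold for $\SG_\Gamma$, with $V^\pm$
replaced by the subspace $V^\pm_\Gamma$ indexed by
$\Gamma^\pm=\Gamma\cap\I^\pm$. The main cases are the following.
\begin{itemize}
\item[$\cdot$] $\Gamma=\I$ gives the superalgebras of \cite{CK}.
\item[$\cdot$] $\Gamma=\I\cap\Z$ gives the Lie algebra $\mf
g=\hgl_\infty,\mf b_\infty,\mf c_\infty$ or $\mf d_\infty$. Here we
write \eqref{levi} as $\mf g=\mf u_-\oplus\mf l\oplus\mf u_+$.
\item[$\cdot$] A set of $m$ integers and $n$ non-integers gives a
trivial central extension of $\gl(m|n)$, $\osp(2m+1|2n)$,
$\osp(2n|2m)$ or $\osp(2m|2n)$.
\end{itemize}

\subsection{The $\SU_-$-homology groups}\label{maximal}

Let $\mc P^+_{\mf l}$ be the set of triples $\La=(\La^+,\La^-,c)$ with
$\La^\pm\in\mc P^+$ and $c\in\C$, where $\La^-=\emptyset$ in types
$\mf{b,c,d}$. Define the $\sL_\Gamma$-module
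\[
S_\Gamma(\La)=S_{\La^+}(V_\Gamma^+)\otimes S_{\La^-}(V_\Gamma^-),
\]
with $K$ acting by $c$. Let $L_\Gamma(\La)$ be the irreducible
quotient of the $\SG_\Gamma$-module parabolically induced from
$S_\Gamma(\La)$, and let it be zero if $S_\Gamma(\La)=0$. For finite
$\Gamma$ these modules include the oscillator modules of \cite{CKW}.

For $\Gamma=\I\cap\Z$ we denote the two modules by $L(\mf l,\La)$ and
$L(\mf g,\La)$, and we identify $\La$ with their highest weight. We
call $\La$ \emph{dominant} if it takes non-negative integer values on
the simple coroots of $\mf g$. The modules in \cite[Theorem 5.1]{CK}
are the $L_\I(\La^{\mf x}(\la))$, where the $\La^{\mf x}(\la)$ are the
dominant weights of \cite[Section 2.3]{CK}.

Let $W$ be the Weyl group of $\mf g$, with length function $l$ and dot
action $\circ$. Let $W_0$ be the Weyl group of $\mf l$, and $W^0$ the
set of minimal length representatives of $W_0\backslash W$. Let
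$m_k(\La,\eta)$ be the multiplicity of $L(\mf l,\eta)$ in $\HH_k(\mf
u_-;L(\mf g,\La))$. For dominant $\La$ the weights $w\circ\La$ ($w\in
W^0$) are distinct elements of $\mc P^+_{\mf l}$, and Kostant's formula
for integrable modules (\cite{GL}, \cite[Proposition 2.5]{CK}) says
that
\begin{equation}\label{kostant}
m_k(\La,\eta)=\begin{cases}
1,&\text{if $\eta=w\circ\La$ with $w\in W^0$ and $l(w)=k$},\\
0,&\text{otherwise}.\end{cases}
\end{equation}

The next statement is known \cite{CK,CKW,CL,CLW1}. We include the
truncation argument of super duality \cite{CL,CLW1}, because we need
all $\Gamma$, and because for the dual group ${\rm O}(2\ell)$ the
formula of \cite{CK} concerns a sum of two modules.

\begin{prop}\label{known}
For $\La\in\mc P^+_{\mf l}$ we have
\[
\HH_k(\SU_{\Gamma,-};L_\Gamma(\La))\cong
\bigoplus_{\eta\in\mc P^+_{\mf l}}S_\Gamma(\eta)^{\oplus m_k(\La,\eta)}.
\]
The chain complex consists of polynomial $\sL_\Gamma$-modules.
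\end{prop}

\begin{proof}
The last assertion follows from \eqref{u}, since $L_\Gamma(\La)$ is a
quotient of $\mc U(\SU_{\Gamma,-})\otimes S_\Gamma(\La)$. Put
$L=L_\I(\La)$. Grade all spaces by giving degree $1$ to the basis
vectors of $V^\pm$ indexed outside $\Gamma$, and degree $0$ to the
others. Let $T$ take the part of degree zero. The degrees of $\SU_-$
and $L$ are non-negative, and those of $\SU_+$ are non-positive. Hence
$TL$ is generated over $T\SU_-=\SU_{\Gamma,-}$ by
$TS_\I(\La)=S_\Gamma(\La)$. A vector of $TL$ killed by $T\SU_+$ is
killed by all of $\SU_+$, for reasons of degree. As $L$ is
irreducible, such a vector lies in $TS_\I(\La)$. It follows that
$TL=L_\Gamma(\La)$, and that
\[
TC(\SU_-;L)=C(\SU_{\Gamma,-};L_\Gamma(\La)).
\]
Now $\HH_k(\SU_-;L)$ is a direct sum of modules $S_\I(\eta)$, and the
exact functor $T$ replaces each of them by $S_\Gamma(\eta)$. For
$\Gamma=\I\cap\Z$ none of these vanishes, so the multiplicities are
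the $m_k(\La,\eta)$.
\end{proof}

From now on $\Gamma$ is fixed, and we omit it from $\SG$, $\sL$,
$\SU_\pm$ and $V^\pm$.

\subsection{Parabolic subalgebras}\label{parabolic}

Divide each of $\Gamma^+$ and $\Gamma^-$ into a finite or infinite
sequence of blocks, where only a last block is allowed to be infinite.
Let $U^\pm_1,U^\pm_2,\dots$ be the subspaces of $V^\pm$ spanned by the
finite blocks. Let $U^\pm_\infty$ be spanned by the infinite block,
with $U^\pm_\infty=0$ if there is none. Letting indices take the value
$\infty$ as well, put
\begin{equation}\label{mv}
\begin{gathered}
\mf m=\C K\oplus\bigoplus_i\gl(U_i^+)\oplus\bigoplus_i\gl(U_i^-),\\
\mf v^\pm=\bigoplus_{i<j}\Hom(U^\pm_i,U^\pm_j),\qquad
\mf v=\mf v^+\oplus\mf v^-\oplus\SU_-.
\end{gathered}
\end{equation}
These are the Levi subalgebra and the opposite nilradical of a
parabolic subalgebra contained in $\sP$. If $\Gamma=\I$ and the blocks
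are intervals, listed by increasing absolute value, we obtain exactly
the standard parabolic subalgebras contained in $\sP$. Blocks of size
one give a Borel subalgebra. Our goal is the $\mf m$-module $\HH(\mf
v;L_\Gamma(\La))$.

\section{Finite-dimensional representations of $\gl(m|n)$}
\label{sec:glmn}

Let $U$ have dimension $(m|n)$, and write $\mf s=\gl(U)=\mf
s_{-1}\oplus\mf s_0\oplus\mf s_1$, where $\mf
s_{-1}=\Hom(U_{\bar0},U_{\bar1})$ and $\mf
s_{1}=\Hom(U_{\bar1},U_{\bar0})$. Let $\mc F$ be the category of
finite-dimensional weight $\mf s$-modules with integral weights.

\subsection{Cap diagrams}\label{caps}

A \emph{diagram} for $U$ is a pair $f=(X,Y)$ of sets of integers
$X=\{x_1>\dots>x_m\}$ and $Y=\{y_1<\dots<y_n\}$. Diagrams parameterize
the dominant integral weights $(\xi|\zeta)$ of $\mf s_0$ by
\begin{equation}\label{weight}
\xi_i=x_i+i,\qquad \zeta_j=j-m-1-y_j.
\end{equation}
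The Kac module $\Delta(f)$ is induced from the irreducible $(\mf
s_0\oplus\mf s_1)$-module of highest weight $(\xi|\zeta)$. Let $L(f)$
be its irreducible quotient, and $P(f)$ the projective cover of $L(f)$
in $\mc F$. The contravariant dual $\nabla(f)$ of $\Delta(f)$ has the
same composition factors. It is free over $\mc U(\mf s_1)$ on its
lowest graded component. Hence it is induced from the irreducible
$(\mf s_0\oplus\mf s_{-1})$-module of highest weight
\begin{equation}\label{nabla}
(\xi_1-n,\dots,\xi_m-n\,|\,\zeta_1+m,\dots,\zeta_n+m).
\end{equation}

Put $f_>=X\setminus Y$, $f_<=Y\setminus X$ and $f_\times=X\cap Y$. The
pair $(f_>,f_<)$ is the \emph{core} of $f$, and the elements of
$f_\times$ are its \emph{crosses}. Going through the crosses from
right to left, join each by a \emph{cap} to the first integer on its
right that is outside $X\cup Y$ and is not yet the end of a cap. A set
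$Z\subseteq\Z$ \emph{orients} $f$ if every cap of $f$ has exactly one
end in $Z$. In that case $\kappa_Z(f)$ is the number of caps whose
right end is in $Z$. Two diagrams are \emph{adjacent} if one is
obtained from the other by moving a single cross to the right end of
its cap.

We use the following results of \cite{Se,B,BS4}, in the form given in
\cite[Section 3 and Theorem B]{MS}. The diagrams of \cite{MS} differ
from ours by a translation.

\begin{prop}\label{kac}\mbox{}
\begin{itemize}
\item[(i)] The multiplicity $[\Delta(h):L(f)]$ is $1$ if $f$ and $h$
have the same core and $h_\times$ orients $f$. Otherwise it is $0$.
\item[(ii)] If $\mathrm{Ext}^1_{\mc F}(L(f),L(g))\ne0$, then $f$ and
$g$ are adjacent.
\end{itemize}
\end{prop}

When the multiplicity in (i) is $1$ we have $|h_\times|=|f_\times|$,
so $h_\times$ consists of one end from each cap of $f$.

Suppose that $f''$ is obtained from $f'$ by moving a cross along the
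cap $(t_1,t_2)$. There are two cases.
\begin{itemize}
\item[(I)] The cap $(t_1,t_2)$ lies directly under a cap $(t_0,t_3)$
of $f'$. In $f''$ these two caps are replaced by $(t_0,t_1)$ and
$(t_2,t_3)$.
\item[(II)] The cap $(t_1,t_2)$ lies under no cap. In $f''$ it is
replaced by $(t_2,t_3)$, where $t_3$ is the first integer after $t_2$
that is neither in the core nor the end of a cap of $f'$.
\end{itemize}
All other caps are unchanged. A set $Z$ that orients both diagrams
must therefore contain either exactly the $t_i$ with $i$ even, or
exactly the $t_i$ with $i$ odd. Counting right ends gives
\begin{equation}\label{kappa}
\kappa_Z(f'')-\kappa_Z(f')=\begin{cases}
-1,&\text{if $t_2\in Z$},\\ \phantom{-}1,&\text{if $t_1,t_3\in Z$}.
\end{cases}
\end{equation}

\subsection{Submodules of Kac modules}\label{order}

Suppose that $f\ne g$ and that $L(f)$ and $L(g)$ each occur exactly
once in $N\in\mc F$. We write $f\succ g$ \emph{in $N$} if every
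submodule with the composition factor $L(f)$ also has the composition
factor $L(g)$. Contravariant duality reverses this relation. The
smallest submodule with the factor $L(f)$ is the image of a non-zero
map $P(f)\to N$. Thus $f\succ g$ holds if and only if some map
$P(g)\to P(f)$ induces a non-zero map of lines
$\Hom(P(f),N)\to\Hom(P(g),N)$. In particular, the relation is the same
in $N$ as in any subquotient that retains both factors.

The submodules of Kac modules are known \cite{SZ}, \cite[Section
8]{BDHS}. We derive the one fact that we need from \cite{BS1,BS4}.

\begin{lem}\label{edge}
Let $L(f)$ and $L(g)$ be composition factors of $\Delta(h)$. If $f$ and
$g$ are adjacent and $\kappa_{h_\times}(g)=\kappa_{h_\times}(f)+1$,
then $f\succ g$ in $\Delta(h)$.
\end{lem}

\begin{proof}
By \cite[Theorem 1.1]{BS4} we may work with modules over Khovanov's
diagram algebra. Its basis consists of the oriented circle diagrams
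$(\underline g\,h\,\overline f)$, where $f,g,h$ have the same core and
$h_\times$ orients $f$ and $g$. The module $P(f)$ is spanned by the
basis vectors with upper half $\overline f$. By \cite[Theorem
5.1]{BS1} it has $\Delta(h)$ as a subquotient, with a basis given by
the images of the $(\underline g\,h\,\overline f)$ as $g$ varies; the
vector indexed by $g$ accounts for the factor $L(g)$. So it suffices
to show, for our $f$ and $g$, that
\begin{equation}\label{product}
(\underline g\,h_0\,\overline f)(\underline f\,h\,\overline f)
=(\underline g\,h\,\overline f),
\end{equation}
where $h_0$ orients all circles of $\underline g\overline f$
anticlockwise.

The diagram $\underline g\overline f$ consists of vertical lines, one
circle for each common cap, and a component $\gamma$ through the
points $t_i$. The latter is a circle in case (I) and a line in case
(II). Each surgery in the product merges a circle of the second factor
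into a component of the first. By the rules of \cite[Section 6]{BS1},
merging an anticlockwise circle with any component preserves the
orientation of that component. Hence the circles of the common caps
receive the orientation $h$.

It remains to consider $\gamma$. Write $\{f,g\}=\{f',f''\}$ as in
\eqref{kappa}. If $t_2\in h_\times$, then $f=f''$. The caps of $f$ on
$\gamma$ are then anticlockwise for $h$, and $h$ agrees with $h_0$ on
$\gamma$, as required. If $t_1,t_3\in h_\times$, then $f=f'$. Since
$h_\times$ consists of ends of caps of $f'$, we are in case (I).
Exactly one cap of $f$ on $\gamma$, namely $(t_0,t_3)$, is clockwise
for $h$. So $\gamma$ becomes clockwise, which is its orientation under
$h$. This proves \eqref{product}.
\end{proof}

\subsection{Two spectral sequences}

\begin{lem}\label{ss}
Let $M$ be a bounded complex in $\mc F$. There are two spectral
sequences of $\mf s$-modules converging to the homology of $M$, whose
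first pages in total degree $k$ are, respectively,
\[
\Ind_{\mf s_0\oplus\mf s_1}^{\mf s}\HH_k(\mf s_{-1};M)
\qquad\text{and}\qquad
\Ind_{\mf s_0\oplus\mf s_{-1}}^{\mf s}\HH_k(\mf s_{1};M).
\]
The odd parts act by zero on the inducing modules.
\end{lem}

\begin{proof}
By symmetry it is enough to construct the first. Put $\mf q=\mf
s_0\oplus\mf s_1$. Tensor $M$ with the standard resolution $\Ind_{\mf
q}^{\mf s}\bigwedge^\bullet(\mf s/\mf q)$ of the trivial module, which
over $\mf s_{-1}$ is the Koszul resolution. The total complex $D$ has
the same homology as $M$, and $D/\mf s_{-1}D=C(\mf s_{-1};M)$. By the
tensor identity, $D_k=\Ind_{\mf q}^{\mf s}N_k$ for a
finite-dimensional $\mf q$-module $N_k$.

Grade all modules by the eigenvalues of $\mathrm{id}_{U_{\bar0}}\in\mf
s_0$, so that $\mf s_{\pm1}$ has degree $\pm1$. Let $F^pD$ be the $\mf
s$-submodule generated by the vectors of degree at least $p$. This is
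a subcomplex, and $F^pD_k$ is induced from the part of $N_k$ of degree
at least $p$. Hence $F^pD/F^{p+1}D$ is induced, as a complex, from its
part of degree $p$, on which $\mf s_1$ acts by zero. That part is the
part of degree $p$ of $D/\mf s_{-1}D$. Induction is exact, so the
first page is as stated. The filtration of each $D_k$ is finite, so
the spectral sequence converges.
\end{proof}

\section{The Littlewood complexes}\label{sec:litt}

\subsection{Splitting off a block}

Let $U$ be finite-dimensional, and let $V$ have dimension
$(\infty|\infty)$. The chains of the abelian subalgebra
$\Hom(U,V)\subseteq\gl(U\oplus V)$ with coefficients in $S_\la(U\oplus
V)$ are polynomial over $\gl(V)$. Taking isotypic components gives
\begin{equation}\label{litt}
C(\Hom(U,V);S_\la(U\oplus V))=
\bigoplus_{\mu\in\mc P^+}C_{\la\mu}(U)\otimes S_\mu(V),
\end{equation}
where $C_{\la\mu}(U)$ is a complex of $\gl(U)$-modules. Passing to the
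weights supported on $U$ and a part of the basis of $V$ shows that
\eqref{litt} holds, with the same complexes, for every $V$. By the
Cauchy formula the $k$-th term of $C_{\la\mu}(U)$ is the sum of
products of skew Schur modules
\[
\bigoplus_{|\nu|=|\mu|-k}S_{\la/\nu}(U)\otimes S_{\mu'/\nu'}(U^*).
\]
Thus it is a bounded complex in $\mc F$. For even $U$ these are the
terms of a Littlewood complex of \cite{SSW}, in reverse order, and we
borrow the name. We denote its homology by
$\HH(\la,\mu;U)=\bigoplus_k\HH_k(\la,\mu;U)$.

\begin{lem}\label{factor}
Let $V=U_1\oplus\dots\oplus U_r\oplus U_\infty$ with $U_1,\dots,U_r$
finite-dimensional, and let $\mf n=\bigoplus_{i<j}\Hom(U_i,U_j)$. As
graded $\bigoplus_i\gl(U_i)$-modules,
\[
\HH(\mf n;S_\la(V))\cong\bigoplus_{\mu^1,\dots,\mu^r}
\Big(\bigotimes_{i=1}^r\HH(\mu^{i-1},\mu^i;U_i)\Big)
\otimes S_{\mu^r}(U_\infty),\qquad\mu^0=\la.
\]
\end{lem}

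\begin{proof}
There is nothing to prove for $r=0$. Otherwise put
$V'=U_2\oplus\dots\oplus U_\infty$ and $\mf n'=\mf n\cap\gl(V')$. Then
$\Hom(U_1,V')$ is an ideal of $\mf n$ complementary to $\mf n'$. By
\eqref{semidirect} and \eqref{litt},
\[
C(\mf n;S_\la(V))\cong
\bigoplus_\mu C_{\la\mu}(U_1)\otimes C(\mf n';S_\mu(V')).
\]
The K\"unneth formula and induction on $r$ finish the proof.
\end{proof}

\begin{cor}\label{compose}
If $U=U_1\oplus U_2$, then as graded $\gl(U_1)\oplus\gl(U_2)$-modules
\[
\HH(\Hom(U_1,U_2);C_{\la\mu}(U))\cong
\bigoplus_\nu\HH(\la,\nu;U_1)\otimes\HH(\nu,\mu;U_2).
\]
\end{cor}

\begin{proof}
In Lemma \ref{factor} take $r=2$ and $U_\infty$ of dimension
$(\infty|\infty)$. The right side is the multiplicity space of
$S_\mu(U_\infty)$ in $\HH(\mf n;S_\la(V))$. So is the left side, by
\eqref{litt} and by \eqref{semidirect} applied to the ideal
$\Hom(U,U_\infty)$.
\end{proof}

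\subsection{Homology of the Littlewood complexes}\label{links}

For $\la\in\mc P^+$ put $A(\la)=\{\la_i-i\mid i\ge1\}$. By
\cite[I.1.7]{M} the reflection $t\mapsto-1-t$ maps $A(\la')$ onto
$\Z\setminus A(\la)$. Deleting one element from $A(\la)$ gives a set
of the form $A(\nu)-1$, and inserting one gives a set of the form
$A(\nu)+1$. For $P,Q\subseteq\Z$ let
\[
\iota(P,Q)=|\{(p,q)\in P\times Q\mid p<q\}|.
\]

Let $U$ have dimension $(m|n)$. Given $\la,\mu\in\mc P^+$, put
\[
A=A(\la),\qquad B=A(\mu)-m+n.
\]
We say that a diagram $f$ for $U$ \emph{links $\la$ to $\mu$} if
\begin{equation}\label{link}
f_>=A\setminus B,\qquad f_<=B\setminus A,\qquad
\text{and $A$ orients $f$}.
\end{equation}
Given $f$, each of $\la$ and $\mu$ determines the other. If $Z$ is the
set of ends of caps of $f$ that lie in $A$, we define
\begin{equation}\label{degree}
\deg(\la,f)=\iota\big(f_>\cup Z,\ (A\cap B)\setminus Z\big)
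+\iota\big(\Z\setminus B,\ f_<\cup Z\big).
\end{equation}
If $f$ and $g$ both link $\la$ to $\mu$, we draw an arrow $f\to g$
when they are adjacent and $\kappa_A(g)=\kappa_A(f)+1$. A subset of a
set with arrows is \emph{closed} if no arrow leaves it.

\begin{lem}\label{pure}\mbox{}
\begin{itemize}
\item[(i)] Let $n=0$. Then $\HH(\la,\mu;U)$ is zero unless $B\subseteq
A$. In that case it is $L(X,\emptyset)$ with $X=A\setminus B$, placed
in degree $\iota(X,B)$.
\item[(ii)] Let $m=0$. Then $\HH(\la,\mu;U)$ is zero unless
$A\subseteq B$. In that case it is $L(\emptyset,Y)$ with $Y=B\setminus
A$, placed in degree $\iota(\Z\setminus B,Y)$.
\end{itemize}
\end{lem}

\begin{proof}
For (i) take $V$ in \eqref{litt} to be even of large dimension $N$,
and apply Kostant's theorem \cite{Ko} for $\gl(m+N)$. The components
of the homology correspond to the ways of dividing $\{\la_i-i\mid i\le
m+N\}$ into two sets $X=\{\xi_i-i\mid i\le m\}$ and $\{\mu_j-m-j\mid
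j\le N\}$, where $\xi$ and $\mu$ are the highest weights for $\gl(U)$
and $\gl(V)$. The degree is the length $\iota(X,B)$ of the shuffle.

For (ii) take $V$ odd. Then $\gl(U\oplus V)$ is an ordinary general
linear Lie algebra, and $S_\la(U\oplus V)$ and $S_\mu(V)$ have highest
weights $\la'$ and $\mu'$. Apply (i) to $\la'$ and $\mu'$, and then
the reflection $t\mapsto-1-t$.
\end{proof}

\begin{thm}\label{littthm}
The $\gl(U)$-module $\HH(\la,\mu;U)$ is multiplicity free. Its
composition factors are the $L(f)$ such that $f$ links $\la$ to $\mu$,
and $L(f)$ occurs in degree $\deg(\la,f)$. Taking composition factors
is a bijection from its submodules to the closed sets of such
diagrams.
\end{thm}

\begin{proof}
\emph{Step 1: the two first pages.} We apply Lemma \ref{ss} to
$M=C_{\la\mu}(U)$. Corollary \ref{compose} with
$(U_1,U_2)=(U_{\bar0},U_{\bar1})$ and Lemma \ref{pure} compute
$\HH(\mf s_{-1};M)$. Write $A(\nu)-m=A\setminus X$, and translate the
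sets occurring in the second tensor factor by $-m$. We find one
irreducible $\mf s_0$-module for each diagram $h=(X,Y)$ such that
\[
X\subseteq A,\qquad B=(A\setminus X)\sqcup Y.
\]
Its highest weight is \eqref{weight}, and its degree is
\begin{equation}\label{E1degree}
\iota(X,A\setminus X)+\iota(\Z\setminus B,Y).
\end{equation}
The conditions on $h$ are equivalent to
\begin{equation}\label{first}
h_>=A\setminus B,\qquad h_<=B\setminus A,\qquad
h_\times\subseteq A\cap B.
\end{equation}
Thus the first spectral sequence starts from the direct sum of the
$\Delta(h)$ with $h$ as in \eqref{first}, each taken once.

Next take $(U_1,U_2)=(U_{\bar1},U_{\bar0})$. Write $A(\nu)+n=A\sqcup
Y$, and translate the sets in the second tensor factor by $n$. Then
$\HH(\mf s_1;M)$ has one component for each $h=(X,Y)$ with $A\sqcup
Y=B\sqcup X$, that is, with
\begin{equation}\label{second}
h_>=A\setminus B,\qquad h_<=B\setminus A,\qquad
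h_\times\subseteq\Z\setminus(A\cup B).
\end{equation}
Its highest weight has the entries $x_i-n+i$ and $j-1-y_j$, so it is
the weight \eqref{nabla}. Thus the second spectral sequence starts
from the direct sum of the $\nabla(h)$ with $h$ as in \eqref{second},
each taken once.

\emph{Step 2: composition factors.} If $L(f)$ occurs in the homology,
then it occurs on both first pages. By Proposition \ref{kac}(i) the
core of $f$ is $(A\setminus B,B\setminus A)$. Moreover each cap of $f$
has an end in $A$, by \eqref{first}, and an end outside $A$, by
\eqref{second}. So $f$ links $\la$ to $\mu$.

Conversely, let $f$ link $\la$ to $\mu$. The ends of its caps avoid
the core, so each lies in $A\cap B$ or outside $A\cup B$. Hence there
is exactly one $h$ in \eqref{first} for which $h_\times$ orients $f$:
its crosses form the set $Z$ of ends lying in $A$. So $L(f)$ occurs
exactly once on the whole first page of the first spectral sequence. A
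differential can remove a composition factor only if it occurs in both
its source and its target. Therefore $L(f)$ occurs exactly once in the
homology, in the degree \eqref{E1degree}, which equals
\eqref{degree}. In the same way $L(f)$ occurs exactly once on the
first page of the second spectral sequence, in the $\nabla(h)$ whose
crosses are the ends lying outside $A$.

\emph{Step 3: submodules.} Suppose that $f\to g$. We claim that
$f\succ g$ in $\HH(\la,\mu;U)$. If $L(f)$ and $L(g)$ lie in the same
summand of one of the first pages, then the corresponding term of the
limit page retains both factors. It is a subquotient both of that
first page and of the homology. By Section \ref{order} it then
suffices to prove $f\succ g$ in the summand.

We use the notation of \eqref{kappa}. In case (I), and in case (II)
with $t_2\in A$, the diagrams $f$ and $g$ have the same ends of caps
in $A$. So $L(f)$ and $L(g)$ lie in the same $\Delta(h)$, and
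$\kappa_{h_\times}=\kappa_A$ on both diagrams. Lemma \ref{edge} gives
the claim. In case (II) with $t_1,t_3\in A$, they have the same ends
of caps outside $A$. So they lie in the same $\nabla(h)$, and
$\kappa_{h_\times}=|h_\times|-\kappa_A$ on both. Now Lemma \ref{edge}
gives $g\succ f$ in $\Delta(h)$, and hence $f\succ g$ in $\nabla(h)$.
The claim is proved.

As the homology is multiplicity free, $\succ$ is a partial order on
its composition factors, and the submodules correspond to the lower
sets. If $f$ covers $g$ in this order, then some subquotient is a
non-split extension of $L(f)$ by $L(g)$. By Proposition \ref{kac}(ii)
and \eqref{kappa}, either $f\to g$ or $g\to f$. The claim excludes the
latter. Hence $\succ$ is generated by the arrows, and its lower sets
are the closed sets.
\end{proof}

\begin{rem}\label{example}
Let $m=n=1$ and $\la=\mu$. The diagram with the cap $(t-1,t)$ has
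highest weight $(t|-t)$; call the irreducible module $\C_t$.

For $\la=(1)$ we have $A=\{0,-2,-3,\dots\}$. The theorem gives the
factors $\C_{-1},\C_0,\C_1$ in degree one, with arrows from
$\C_{\pm1}$ to $\C_0$. Indeed the complex is $U^*\otimes U\to\C$, and
its homology is the indecomposable module $\mf{sl}(1|1)$.

For $\la=(2,2)$ we have $A=\{1,0,-3,-4,\dots\}$, and we get
$\HH_2=\C_{-2}\oplus\C_2$ and $\HH_3=\C_0$. So, unlike in Lemma
\ref{pure}, the homology can occupy several degrees.
\end{rem}

\section{Computation of $\mf v$-homology groups}\label{sec:main}

\subsection{Tensor modules}\label{paths}

Let $V$ be one of $V^\pm$, with its blocks $U_1,U_2,\dots$ and
$U_\infty$, and let $\mf n$ be the corresponding subalgebra $\mf
v^\pm$. A \emph{path} $\pi$ from $\la\in\mc P^+$ is a sequence
\[
\la=\mu^0,\ f_1,\ \mu^1,\ f_2,\ \mu^2,\ \dots
\]
with one step for each finite block, subject to two conditions.
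\begin{itemize}
\item[$\cdot$] Each $f_i$ is a diagram for $U_i$ that links
$\mu^{i-1}$ to $\mu^i$, in the sense of \eqref{link}.
\item[$\cdot$] The partitions $\mu^i$ end or stabilize at a partition
$\mu^\infty$ with $S_{\mu^\infty}(U_\infty)\ne0$. If $U_\infty=0$,
this means $\mu^\infty=\emptyset$.
\end{itemize}
Put
\[
L(\pi)=\bigotimes_iL(f_i)\otimes S_{\mu^\infty}(U_\infty),\qquad
\deg\pi=\sum_i\deg(\mu^{i-1},f_i).
\]
Since $C_{\emptyset\emptyset}(U_i)=\C$, a step from $\emptyset$ to
$\emptyset$ contributes the trivial module in degree zero. So these
expressions make sense for infinitely many blocks. We write
$\pi\to\pi'$ if $\pi'$ has the same partitions as $\pi$ and is
obtained by replacing one $f_i$ by a diagram $f_i'$ with $f_i\to
f_i'$.

\begin{lem}\label{recover}
The irreducible module $L(\pi)$ determines the path $\pi$, including
its starting partition.
\end{lem}

\begin{proof}
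It determines $\mu^\infty$ and all $f_i$. By \eqref{link}, $\mu^i$ and
$f_i$ determine $\mu^{i-1}$. So two paths with the same module agree
at their final partitions, and then everywhere by descending
induction.
\end{proof}

\begin{prop}\label{tensor}
The $\bigoplus_i\gl(U_i)$-module $\HH(\mf n;S_\la(V))$ is multiplicity
free. Its composition factors are the $L(\pi)$ for the paths $\pi$
from $\la$, and $L(\pi)$ occurs in degree $\deg\pi$. Its submodules
correspond to the closed sets of paths.
\end{prop}

\begin{proof}
Suppose first that there are finitely many blocks. Lemma \ref{factor}
and Theorem \ref{littthm} give the composition factors and their
degrees. They are distinct by Lemma \ref{recover}. By \eqref{outer}
and Theorem \ref{littthm}, the factors of $\langle L(\pi)\rangle$
correspond to the paths that can be reached from $\pi$ along arrows.
This gives the submodules.

For infinitely many blocks put $V_r=U_1\oplus\dots\oplus U_r$ and $\mf
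n_r=\mf n\cap\gl(V_r)$. The complex $C(\mf n;S_\la(V))$ is the union
of the subcomplexes $C(\mf n_r;S_\la(V_r))$. Consider a product of
root vectors of $\mf n$ and a weight vector of $S_\la(V)$. If it
involves a block beyond $U_r$, then the identity of the last block
involved acts on it by a positive integer. Hence $C(\mf
n_r;S_\la(V_r))$ is the joint kernel of the central elements
$\mathrm{id}_{U_i}$ with $i>r$. It is therefore a direct summand, and
the $\gl(U_i)$ with $i>r$ act on it by zero. So the homology is the
increasing union of the $\HH(\mf n_r;S_\la(V_r))$. The $r$-th of these
accounts for the paths with $\mu^i=\emptyset$ for all $i\ge r$, and
the assertions follow from the finite case.
\end{proof}

For finite-dimensional $V$, Proposition \ref{tensor} is a Kostant
formula for all tensor modules and all parabolic subalgebras of
$\gl(m|n)$.

\subsection{The homology formula}

Let $\La\in\mc P^+_{\mf l}$ be dominant. Let $\mc T(\La)$ be the set
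of triples $\tau=(w,\pi^+,\pi^-)$, where $w\in W^0$ and $\pi^\pm$ is a
path from $(w\circ\La)^\pm$ for the blocks of $V^\pm$. Put
\begin{equation}\label{triples}
L(\tau)=L(\pi^+)\otimes L(\pi^-),\qquad
\deg\tau=l(w)+\deg\pi^++\deg\pi^-,
\end{equation}
where $K$ acts on $L(\tau)$ by the level of $\La$. An arrow in $\mc
T(\La)$ is an arrow in one of the two paths, with $w$ and the other
path fixed.

\begin{thm}\label{main}
Let $\SG$ be of type $\mf{a,b,c}$ or $\mf d$, with any
$\Gamma\subseteq\I$. Let $\mf m$ and $\mf v$ be as in \eqref{mv}, and
let $\La\in\mc P^+_{\mf l}$ be dominant.
\begin{itemize}
\item[(i)] The $\mf m$-module $\bigoplus_k\HH_k(\mf v;L_\Gamma(\La))$
is multiplicity free.
\item[(ii)] The map $\tau\mapsto L(\tau)$ is a bijection from
$\{\tau\in\mc T(\La)\mid\deg\tau=k\}$ to the set of composition
factors of $\HH_k(\mf v;L_\Gamma(\La))$.
\item[(iii)] Taking composition factors is a bijection from the $\mf
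m$-submodules of $\bigoplus_k\HH_k(\mf v;L_\Gamma(\La))$ to the closed
subsets of $\mc T(\La)$.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition \ref{known} we have a decomposition of complexes of
$\sL$-modules
\[
C(\SU_-;L_\Gamma(\La))=\bigoplus_\eta C^\eta\otimes S_\Gamma(\eta),
\]
where $\eta$ runs over the weights with $S_\Gamma(\eta)\ne0$, and
$C^\eta$ is a complex of vector spaces whose $k$-th homology has
dimension $m_k(\La,\eta)$. The ideal $\SU_-$ of $\mf v$ has the
complement $\mf v^+\oplus\mf v^-\subseteq\sL$. So \eqref{semidirect}
and the K\"unneth formula give an isomorphism of graded $\mf
m$-modules
\begin{equation}\label{reduction}
\HH(\mf v;L_\Gamma(\La))\cong\bigoplus_\eta\HH(C^\eta)\otimes
\HH(\mf v^+;S_{\eta^+}(V^+))\otimes\HH(\mf v^-;S_{\eta^-}(V^-)).
\end{equation}
By \eqref{kostant} only the $\eta=w\circ\La$ contribute, and for these
$\HH(C^\eta)$ is a line in degree $l(w)$. If $S_\Gamma(w\circ\La)=0$,
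then by Proposition \ref{tensor} no triple begins with $w$. Hence
Proposition \ref{tensor} shows that the composition factors of
\eqref{reduction} are the $L(\tau)$, one for each $\tau\in\mc T(\La)$,
in the stated degrees. By Lemma \ref{recover} the module $L(\tau)$
determines $\pi^\pm$ and $w\circ\La$, and hence $w$. This proves (i)
and (ii). Part (iii) follows from \eqref{reduction}, \eqref{outer} and
Proposition \ref{tensor}.
\end{proof}

If $\Gamma=\I$ and there are no finite blocks, then paths have no
steps and $\mc T(\La)=W^0$. This case is \cite[Theorem 5.1]{CK}.

\begin{cor}
The $\mf m$-module $\HH(\mf v;L_\Gamma(\La))$ is completely reducible
if and only if $\mc T(\La)$ has no arrows. This holds whenever each
finite block is purely even or purely odd.
\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{main}(iii), since the
arrows form no cycles. Diagrams for a purely even or purely odd block
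have no caps.
\end{proof}

\begin{rem}
Arrows occur in the simplest examples. Take $\hgl_{\infty|\infty}$,
$\La=0$, and the single finite block $\{\frac12,1\}$. The element
$w\in W^0$ of length one has $(w\circ0)^\pm=(1)$. By Remark
\ref{example}, the module $\mf{sl}(1|1)\otimes U^+_\infty\otimes V^-$
is a direct summand of $\HH_2(\mf v;\C)$.
\end{rem}

\begin{rem}
The isomorphism \eqref{reduction} does not use dominance. So let
$\La\in\mc P^+_{\mf l}$ be arbitrary, of any complex level. Every
composition factor of the homology is of the form $L(\pi^+)\otimes
L(\pi^-)$, where $\pi^\pm$ is a path from $\eta^\pm$ for some $\eta$
of the same level, and
\[
[\HH_k(\mf v;L_\Gamma(\La)):L(\pi^+)\otimes L(\pi^-)]
=m_{k-\deg\pi^+-\deg\pi^-}(\La,\eta).
\]
Thus each multiplicity is a single multiplicity for the maximal
parabolic subalgebra $\mf l\oplus\mf u_+$ of the Lie algebra $\mf g$.
\end{rem}

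\section{Borel subalgebras and trivial coefficients}\label{sec:borel}

When all blocks have size one, the paths can be read off from the
weights. Let $v_1,v_2,\dots$ be the basis of $V=V^\pm$ in the order of
the blocks. Let $c_i$ be the number of even vectors minus the number
of odd vectors among $v_1,\dots,v_i$. For a finitely supported
integral weight $\nu=(\nu_1,\nu_2,\dots)$ of $\gl(V)$ put
\[
a_i=\begin{cases}\nu_i-c_i,&\text{if $v_i$ is even},\\
-\nu_i-c_i-1,&\text{if $v_i$ is odd}.\end{cases}
\]
Choose $N\le\dim V$ with $\nu_i=0$ for $i>N$, and put
$A_N=\{t\in\Z\mid t<-c_N\}$. For $i=N,\dots,1$ form $A_{i-1}$ from
$A_i$ by inserting $a_i$ if $v_i$ is even, and by deleting $a_i$ if
$v_i$ is odd. Call $\nu$ \emph{admissible} if each inserted element
was absent and each deleted element was present. In that case define
the partition $\la(\nu)$ by $A(\la(\nu))=A_0$, and put
\[
\deg\nu=\sum_{i\le N,\ v_i\text{ even}}\iota(\{a_i\},A_i)
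+\sum_{i\le N,\ v_i\text{ odd}}\iota(\Z\setminus A_i,\{a_i\}).
\]
None of this depends on $N$.

\begin{cor}\label{borel}
Suppose that all blocks have size one and that $\La$ is dominant. A
weight $(\nu^+,\nu^-)$ of $\gl(V^+)\oplus\gl(V^-)$ occurs in
$\HH_k(\mf v;L_\Gamma(\La))$ if and only if $\nu^+$ and $\nu^-$ are
admissible and there is $w\in W^0$ with
\[
\la(\nu^\pm)=(w\circ\La)^\pm,\qquad k=l(w)+\deg\nu^++\deg\nu^-.
\]
Every weight space of $\bigoplus_k\HH_k(\mf v;L_\Gamma(\La))$ has
dimension at most one.
\end{cor}

\begin{proof}
By \eqref{weight}, the diagram of the weight $\nu_i$ of $\gl(\C v_i)$
is $(\{\nu_i-1\},\emptyset)$ if $v_i$ is even, and
$(\emptyset,\{-\nu_i\})$ if $v_i$ is odd. Translate the $i$-th step of
a path by $-c_{i-1}$, and put $A_i=A(\mu^i)-c_i$. Then \eqref{link}
becomes the rule above, and \eqref{degree} becomes the $i$-th term of
$\deg\nu$. Now apply Theorem \ref{main}.
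\end{proof}

For $\gl(m|n)$ the following is the main theorem of \cite{KP}. For
$\osp(m|2n)$ it answers the question raised in the introduction of
that paper. A parabolic subalgebra is understood to be the sum of the
non-negative eigenspaces of a real element of the Cartan subalgebra.

\begin{cor}\label{KP}
Consider a parabolic subalgebra of $\gl(m|n)$ or $\osp(m|2n)$ with
nilradical $\mf v'$ and purely even Levi subalgebra $\mf m'$. Then
$\bigoplus_k\HH^k(\mf v';\C)$ is a completely reducible and
multiplicity free $\mf m'$-module.
\end{cor}

\begin{proof}
Cohomology is dual to homology in each degree, so we consider
homology. Perturb the defining element slightly, so that its
coordinates are non-zero and have distinct absolute values. Its
positive eigenspaces then add up to $\mf a\oplus\mf v'$, where $\mf a$
is the nilradical of a Borel subalgebra of the reductive Lie algebra
$\mf m'$. In the ortho-symplectic case we may assume that the
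coordinates are positive, by conjugating with ${\rm O}(m)\times{\rm
Sp}(2n)$. Order the indices by increasing coordinate. Then $\mf
a\oplus\mf v'$ is the subalgebra $\mf v$ of \eqref{mv} for a finite
$\Gamma\subseteq\I^+$ with blocks of size one. Since
$L_\Gamma(0)=\C$, Corollary \ref{borel} shows that the weight spaces
of $\HH(\mf v;\C)$ have dimension at most one.

The terms of $C(\mf v';\C)$ are finite-dimensional weight modules over
$\mf m'$, and hence completely reducible. Write $C(\mf
v';\C)=\bigoplus_EC^E\otimes E$, where $E$ runs over the irreducible
$\mf m'$-modules. By \eqref{semidirect},
\[
\HH(\mf v;\C)\cong\bigoplus_E\HH(C^E)\otimes\HH(\mf a;E).
\]
As $\HH_0(\mf a;E)\ne0$, we conclude that $\dim\HH(C^E)\le1$ for every
$E$.
\end{proof}

\section{Index of notation}\label{sec:index}

\begin{itemize}
\item[$\cdot$] $A(\la)$, $\iota(P,Q)$, $\deg(\la,f)$, $f\to g$:
Section \ref{links},
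\item[$\cdot$] $C(\mf n;M)$, $S_\la(V)$, $\langle L\rangle$: Section
\ref{conv},
\item[$\cdot$] $C_{\la\mu}(U)$, $\HH(\la,\mu;U)$: the Littlewood
complex \eqref{litt} and its homology,
\item[$\cdot$] $\Delta(f)$, $\nabla(f)$, $L(f)$, $f_>$, $f_<$,
$f_\times$, $\kappa_Z(f)$: Section \ref{caps},
\item[$\cdot$] $\Gamma$, $\I$, $\mf g$, $\SG$, $\sL$, $\sP$,
$\SU_\pm$, $V^\pm$: Section \ref{types},
\item[$\cdot$] $L_\Gamma(\La)$, $S_\Gamma(\La)$, $\mc P^+_{\mf l}$,
$m_k(\La,\eta)$, $W^0$: Section \ref{maximal},
\item[$\cdot$] $L(\pi)$, $\deg\pi$: Section \ref{paths},
\item[$\cdot$] $\mf m$, $\mf v$, $\mf v^\pm$, $U_i^\pm$: Section
\ref{parabolic},
\item[$\cdot$] $\mc T(\La)$, $L(\tau)$, $\deg\tau$: \eqref{triples}.
\end{itemize}

\end{document}
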